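# A dimension-free strong approximation theorem for Hilbert-valued jump martingales, with sharp rates for stochastic membrane models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riedler, Thieullen and Wainrib proved that the martingales associated with Hilbert-valued piecewise deterministic Markov processes (PDMPs) converge weakly to a Gaussian process. We replace weak convergence by a coupling of whole paths. Under two-sided covariance bounds, the error in a covariance-weighted norm is linear, up to logarithms, in the jump size and the covariance error. The constants do not depend on the dimension. For regular compartmental membrane models with about $N$ channels, we determine the best coupling error up to logarithms. In space dimensions one and two, the voltage is approximated by a Gaussian process with error $O(N^{-1}\log^5N)$.

## 1. Results

Time runs over $[0,1]$; other finite horizons follow by rescaling. We write $\|\cdot\|_p$ for the $L^p(\mathbb P)$ norm, with $2\le p<\infty$.

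### 1.1 Previous work

The central limit theorem [RTW, Thm 5.1] gives weak convergence of rescaled PDMP martingales. Its application to membranes [RTW, Thm 7.2] requires the number of channels in every nonempty compartment to diverge. Riedler and Thieullen [RT] extended it to the fluctuations of the whole process, in dual spaces. Neither paper gives a rate.

The closest quantitative results known to me are the following.

- Fan, McGinnis and Mori [FMM] prove a law of large numbers with error of order $n^{-1/3}$ for a related one-dimensional model with at most one channel per compartment.
- Path couplings at rate $n^{-1/2}\log n$ are known for independent sums in fixed dimension [KMT, Za] and for density-dependent Markov chains [Ku]. For independent sums in Hilbert space, the rates in [GZ] depend on the decay of the covariance eigenvalues.
- For real martingales, Skorokhod embedding gives about $n^{-1/4}$ [HH].
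- Fang, Koike and Su [FKS] obtain $n^{-1/2}\log n$ in Wasserstein distance for the *terminal value* of a uniformly elliptic martingale with deterministic total conditional covariance. Their bound depends on the dimension.
- Gess and Konarovskyi [GK] obtain path-space rates for the exclusion process, tested against smooth functionals.

To my knowledge, no path coupling at rate $n^{-1/2}$ up to logarithms was known for Hilbert-valued martingales with state-dependent jumps, or for spatial membrane models.

### 1.2 The abstract theorem

Let $\mathcal E$ be a separable real Hilbert space. Let $X$ be a square-integrable, purely discontinuous $\mathcal E$-valued martingale with $X_0=0$, whose jump measure has compensator $\nu_t(dh)\,dt$. Its covariance rate is the random operator
$$a_t=\int h\otimes h\,\nu_t(dh).$$
Let $Z$ be a continuous Gaussian martingale with $Z_0=0$ and deterministic covariance rate $\bar a_t$. In [RTW] these are $X=\sqrt{\alpha_n}M^n$, $a=\alpha_nG^n$ and $\bar a=G$.

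A *coupling* is a copy of $Z$ on an extension of the probability space of $X$. It need not be adapted. Put
$$\Delta_p=\Big(\int_0^1\big\|\,|a_t-\bar a_t|_{HS}\big\|_p^2\,dt\Big)^{1/2}.$$

**Theorem 1.** Let $0<b\le1$, $\kappa\ge1$ and $L=\log(e/b)$. Let $\Sigma\ge0$ be a deterministic operator with $\operatorname{tr}\Sigma\le1$. Assume that almost surely, for all $t$,
$$\nu_t(|h|>b)=0,\qquad a_t\le\Sigma,\qquad \bar a_t\le\Sigma .$$

(a) If $\bar a_t\ge\Sigma/\kappa$ for all $t$, there is a coupling such that, for every $p$,
$$\Big\|\sup_t|\Sigma^{1/2}(X_t-Z_t)|\Big\|_p\le C_p\big(\kappa\, bL^3+\sqrt\kappa\,\Delta_pL^{3/2}\big).$$

(b) Without the lower bound on $\bar a$, the same holds with an additional term $C_p\kappa^{-1/2}$.

The constant $C_p$ depends only on $p$.

We may always increase $b$. So if $\epsilon=b+\Delta_p\le1$, part (a) gives $C_p\kappa\epsilon\log^3(e/\epsilon)$. Optimising $\kappa$ in (b) gives $C_p\epsilon^{1/3}\log(e/\epsilon)$.

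The powers of $b$ and $\Sigma$ in (a) are optimal. Take $X$ to be $K^{-1/2}$ times a vector of $K$ independent compensated unit Poisson processes. Then $a=\bar a=\Sigma=\mathrm{Id}/K$ and $b=K^{-1/2}$. Since $\sqrt K X_1$ is integer-valued, every coupling has $\mathbb E|X_1-Z_1|^2\ge c$. With the weight $\Sigma^\gamma$ the error is therefore at least $cb^{2\gamma}$.

Truncation gives a weaker bound with no structural assumptions.

**Corollary 2.** Assume only that $\operatorname{tr}\bar a_t\le1$. For an orthogonal projection $P$ of rank $K$ and $b>0$, put
$$\tau=\mathbb E\!\int_0^1\!\operatorname{tr}\big[(1-P)(a_t+\bar a_t)\big]dt,\qquad 
\eta=b^2+\mathbb E\!\int_0^1\!\Big(|P(a_t-\bar a_t)P|_{HS}+\int_{|Ph|>b}\!|Ph|^2\nu_t(dh)\Big)dt .$$
If $\eta\le1$, there is a coupling with $\|\sup_t|X_t-Z_t|\|_2\le C(\tau^{1/2}+K\eta^{1/7})$.

This contains [RTW, Thm 5.1]. A deterministic time change and a scaling normalise $\bar a$. Their condition (D1) makes $\tau$ small for large $K$, uniformly in $n$. Their (D2) and (D3) give $\eta\to b^2$ for fixed $P$ and $b$.

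### 1.3 Membrane models

We use the model of [RTW, §7].

- $D\subset\mathbb R^d$, $d\le3$, is a bounded interval or $C^3$ domain.
- $A=\sum a_{ij}\partial_i\partial_j$ is uniformly elliptic, with smooth coefficients and Dirichlet conditions.
- Channels have $m\ge2$ states, with smooth conductances $g_i\ge0$ and reversal potentials $E_i$.
- The rates $q_{ij}$, $i\ne j$, are strictly positive and $C^2$ on a compact interval $I$ containing $0$ and all $E_i$.

Write
$$J(u)_i=g_i(E_i-u),\qquad Q(u)\rho=\sum_{i\ne j}\rho_iq_{ij}(u)(e_j-e_i),\qquad G(u,\rho)=\sum_{i\ne j}\rho_iq_{ij}(u)(e_j-e_i)^{\otimes2}.$$

The compartments are finitely many disjoint convex sets $D_k\subset D$ of diameter at most $\delta\le1$, with union $D'$. Compartment $D_k$ contains $l_k\ge1$ channels. For a size parameter $N\ge2$, set $w=N|D_k|/l_k$ on $D_k$, and assume $c_0\le w\le1/c_0$ for a fixed $c_0>0$.

A *step function* is constant on each $D_k$ and zero off $D'$. Let $\Pi$ be the orthogonal projection onto step functions. The step function $z_t$ records the fraction of channels in each state. The voltage solves
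$$\dot U=AU+J(U)\cdot z,$$
and each channel jumps from $i$ to $j$ at the local rate $q_{ij}(\Pi U)$. The associated martingale is
$$M_t=z_t-z_0-\int_0^tQ(\Pi U_s)z_s\,ds.$$
The initial data are deterministic, and $U_0$ takes values in $I$. Random data can be handled by conditioning.

There are two deterministic systems:
$$\dot u=Au+J(u)\cdot\rho,\quad \dot\rho=Q(u)\rho;\qquad\qquad 
\dot{\bar u}=A\bar u+J(\bar u)\cdot\bar\rho,\quad \dot{\bar\rho}=Q(\Pi\bar u)\bar\rho .$$
The second starts from $(U_0,z_0)$. The first is the limit in [RTW], with initial data as there. In particular $u\in C([0,1];H^\sigma)$, where $\sigma$ is the least integer greater than $d/2$. By the maximum principle all voltages stay in $I$. The vector $\rho$ is a probability vector on $D$, and $z$ and $\bar\rho$ are probability vectors on $D'$.

The covariance rate of $\sqrt NM$, tested against $\phi$, is
$$\int_{D'}w\,\Pi\phi\cdot G(\Pi U_t,z_t)\,\Pi\phi. \tag{1}$$
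Let $Z^N$ be the step-function-valued Gaussian martingale with covariance rate (1), with $(U,z)$ replaced by $(\bar u,\bar\rho)$. Let $Z$ be the limit process of [RTW], with covariance rate $\int_D\phi\cdot G(u_t,\rho_t)\phi$.

We write $|\cdot|_r$ for the $H^r(D)$ norm, where $H^{-r}$ is the dual of $H^r$. Constants may depend on $p$, $c_0$, $D$, the coefficients and $u$. They never depend on $N$ or on the partition.

**Theorem 3.** Suppose that
$$\epsilon:=N^{-1/2}+\delta+|w-1|_{L^1(D')}+|U_0-u_0|_0+|z_0-\rho_0|_{-1}\le1.$$
Then there is a coupling with
$$\Big\|\sup_t|\sqrt NM_t-Z_t|_{-2\sigma}\Big\|_p\le C\epsilon\log^3(e/\epsilon).$$
If $\epsilon\to0$, convergence also holds in $H^{-r}$ for every $r>d/2$.

The hypotheses of [RTW, Thm 7.2] imply $\epsilon\to0$, with $N$ equal to their scaling factor $\ell_-/\nu_+$. So Theorem 3 gives a rate in that theorem under its own hypotheses and in its own norm. It also allows one channel per compartment.

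Call the partition *regular* if each $D_k$ contains a ball of radius $c_0\delta$ and every point of $D$ lies within $\delta/c_0$ of $D'$. Write $\bar Q=Q(\Pi\bar u)$, $\bar Q'=Q'(\Pi\bar u)$ and $\bar J=J(\bar u)$. Let $(V,W)$ be the Gaussian solution, with zero initial data, of the linear Langevin system
$$\dot V=AV-(g\cdot\bar\rho)V+\bar J\cdot W,\qquad dW=(\bar QW+\bar Q'\bar\rho\,\Pi V)\,dt+dZ^N .$$

**Theorem 4.** Let the partition be regular, and put $\omega_r=N^{-1}\delta^{-(d-r)_+}$. There is a coupling for which (a) and (b) hold.

(a) For $0\le r\le4$,
$$\Big\|\sup_t|M_t-N^{-1/2}Z^N_t|_{-r}\Big\|_p\le C\omega_r\log^4N .$$

(b) If $U_0\in H^2\cap H^1_0$, then, with $C$ depending also on $|U_0|_2$,
$$\Big\|\sup_t\big(|U_t-\bar u_t-N^{-1/2}V_t|_0+|z_t-\bar\rho_t-N^{-1/2}W_t|_{-2}\big)\Big\|_p\le C\omega_2\log^5N .$$

(c) For every coupling, the left sides of (a) and (b) are at least $c\,\omega_r$ and $c\,\omega_2$ respectively.

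Since $l_k\ge1$, we have $\delta^d\ge c/N$. Thus $\omega_2=1/N$ for $d\le2$, and $\omega_2\le CN^{-2/3}$ for $d=3$. Both are far below the fluctuation scale $N^{-1/2}$.

The centring in (b) is the deterministic solution on the given partition, so the deterministic error $\bar u-u$ is not included. I do not claim that the powers of the logarithms are optimal.

## 2. Proof of Theorem 1

We use Lindeberg's interpolation, with the Gaussian future supplying the smoothing, as in [Bol, Zh, FKS]. We bound the transport cost by a velocity field, as in [OV, Bon].

The new step is to switch on a jump $h$ at time $s$ along the curve of paths
$$\beta\longmapsto\big(t\mapsto(1-e^{-\beta(t-s)_+\Sigma})h\big)$$
instead of along a segment. For large $\beta$ this shift has large Cameron–Martin norm, but increasing $\beta$ further moves the path only at times near $s$ or in directions of small variance. These two effects cancel up to logarithms.

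### Three standard facts

**(F1)** Let $M$ be a Hilbert-valued martingale with $M_0=0$, jumps at most $j$, and $\operatorname{tr}\langle M\rangle_1\le v^2$. Then for $q\ge2$,
$$\big\|\sup_t|M_t|\big\|_q\le Cq(v+\sqrt q\,j).$$
Indeed, the inequalities of Doob and Burkholder [Bu] bound the left side by $Cq\|[M]_1^{1/2}\|_q$. The increasing process $[M]$ has jumps at most $j^2$ and compensator at most $v^2$, so $\mathbb E e^{[M]_1/j^2}\le e^{2v^2/j^2}$.

**(F2)** Let $(W,\xi)$ be centred and jointly Gaussian, with $\xi$ real of variance $v^2$. Put $x=\mathbb E[W\xi]$. For test functions $f$,
$$\mathbb Ef(W+x)=\mathbb E\big[f(W)e^{\xi-v^2/2}\big],\qquad \mathbb E\,\partial_xf(W)=\mathbb E[f(W)\xi].$$
If $q\ge2$ and $qv^2\le1$, then $\|e^{\xi-v^2/2}-1-\xi\|_q\le Cqv^2$. This follows from $|e^y-1-y|\le y^2e^{|y|}$ and Hölder's inequality.

**(F3)** (Superposition principle [AGS, Thm 8.2.1].) Let $(\mu_s)_{s\in[0,1]}$ be a weakly continuous family of probability measures on a Euclidean space. Suppose $\partial_s\mu_s+\operatorname{div}(v_s\mu_s)=0$ in distributions, with $v$ Borel and $\iint|v_s|^2d\mu_s\,ds<\infty$. Then there is a random absolutely continuous curve $y$ with $y_s\sim\mu_s$ for all $s$ and $\dot y_s=v_s(y_s)$ for almost all $s$.

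### Step 1: reductions

Put $q=2L$ and $B=1/(\kappa qb^2)$. By (F1), $\|\sup|X|\|_p+\|\sup|Z|\|_p\le C_p$. The claim is therefore trivial if $B<1$ or $p>q$. Assume $B\ge1$ and $p\le q$. The coupling constructed below does not depend on $p$.

Choose a finite-rank spectral projection $P$ of $\Sigma$, onto positive eigenvalues, with $|\Sigma^{1/2}(1-P)|_{op}\le b$. Replacing $X,Z$ by $PX,PZ$ costs $C_pb$, preserves the hypotheses and does not increase $\Delta_p$. So we may assume that $\mathcal E$ is finite-dimensional and $\Sigma$ is invertible.

Let $n=\lceil b^{-2}\rceil$ and $\mathbb T=\{1/n,2/n,\dots,1\}$. Then
$$n^{1/q}+B^{1/q}\le C,\qquad \log(1+B)\le CL .$$
In particular, a maximum of $n$ variables costs only a constant factor in $L^q$. By (F1), the largest oscillation of $X$ or $Z$ over a grid interval has $L^q$ norm at most $Cq^{3/2}b$.

It thus suffices to couple $X|_{\mathbb T}$ and $Z|_{\mathbb T}$ in the norm
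$$\mathsf n(y)=\max_{t\in\mathbb T}|\Sigma^{1/2}y(t)|,\qquad y\in\mathcal E^{\mathbb T}.$$
Such a coupling extends to the original processes by gluing along regular conditional distributions.

### Step 2: interpolation

Define linear maps from $\mathcal E$ to $\mathcal E^{\mathbb T}$ by
$$(\Gamma_{s,\beta}h)(t)=(1-e^{-\beta(t-s)_+\Sigma})h,\qquad \Gamma_s=\Gamma_{s,B},\qquad (\bar\Gamma_sh)(t)=1_{s\le t}\,e^{-B(t-s)\Sigma}h .$$
Then $((\Gamma_s+\bar\Gamma_s)h)(t)=1_{s\le t}h$.

Let $Z'$ be a Brownian motion with covariance $\Sigma$. Take $Z$, $Z'$ and $(X,\nu)$ independent. Put
$$\Xi=\int_0^1\bar\Gamma_r\,dZ'_r\ \text{ in case (a)},\qquad \Xi=\kappa^{-1/2}Z'|_{\mathbb T}\ \text{ in case (b)},$$
and
$$W_s=\int_s^1\Gamma_r\,dZ_r+\Xi,\qquad Y_s=\int_0^s\Gamma_r\,dX_r+W_s .$$
The endpoints satisfy
$$Y_1-X|_{\mathbb T}=\Xi-\int_0^1\bar\Gamma_r\,dX_r,\qquad Y_0-Z|_{\mathbb T}=\Xi-\int_0^1\bar\Gamma_r\,dZ_r.$$

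For fixed $t$, the integral of $\Sigma^{1/2}e^{-B(t-r)\Sigma}$ over $[0,t]$ against $X$, $Z$ or $Z'$ has predictable variation at most
$$\int_0^\infty\operatorname{tr}(\Sigma^2e^{-2B\tau\Sigma})\,d\tau\le\frac1{2B}.$$
Hence (F1) gives, in case (a),
$$\|\mathsf n(Y_1-X|_{\mathbb T})\|_p+\|\mathsf n(Y_0-Z|_{\mathbb T})\|_p\le C\sqrt\kappa\,q^{3/2}b. \tag{2}$$
In case (b) there is an extra term $C_p\kappa^{-1/2}$. It remains to couple the laws of $Y_0$ and $Y_1$.

### Step 3: a continuity equation

Let $d\zeta_r=\bar a_r^{-1}dZ_r+\Sigma^{-1}dZ'_r$ in case (a), and $d\zeta_r=\sqrt\kappa\,\Sigma^{-1}dZ'_r$ in case (b). In both cases $\zeta$ has covariance rate at most $2\kappa\Sigma^{-1}$. Define the Gaussian vector
$$\xi_{s,\beta}=\int_s^1\beta\Sigma e^{-\beta(r-s)\Sigma}\,d\zeta_r\in\mathcal E .$$
By the Itô isometry, the $t$-coordinate of $\mathbb E[W_s\,(\xi_{s,\beta},h)]$ equals $\int_s^11_{r\le t}\,\beta\Sigma e^{-\beta(r-s)\Sigma}h\,dr$. Therefore
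$$\mathbb E[W_s\,(\xi_{s,\beta},h)]=\Gamma_{s,\beta}h,\qquad 
\operatorname{Cov}\xi_{s,\beta}\le2\kappa\int_0^\infty\beta^2\Sigma e^{-2\beta\tau\Sigma}d\tau=\kappa\beta\,\mathrm{Id}. \tag{3}$$
Put
$$R_{s,\beta}(h)=\exp\Big((\xi_{s,\beta},h)-\tfrac12\mathbb E(\xi_{s,\beta},h)^2\Big)-1-(\xi_{s,\beta},h).$$
For $\beta\le B$ and $|h|\le b$, the variance here is at most $\kappa Bb^2=1/q$. So (F2) gives
$$\|R_{s,\beta}(h)\|_q\le Cq\kappa\beta|h|^2. \tag{4}$$

Let $f\in C_c^\infty(\mathcal E^{\mathbb T})$ and $\varphi(s,y)=\mathbb Ef(y+W_s)$. This function is smooth in $y$ and Lipschitz in $s$, with $\partial_s\varphi=-\frac12\operatorname{tr}(\Gamma_s\bar a_s\Gamma_s^*\nabla^2\varphi)$. By Itô's formula, $s\mapsto\mathbb Ef(Y_s)$ is absolutely continuous with derivative
$$\mathbb E\!\int\!\big[f(Y_s+\Gamma_sh)-f(Y_s)-\nabla f(Y_s)\cdot\Gamma_sh\big]\nu_s(dh)-\tfrac12\mathbb E\operatorname{tr}\big(\Gamma_s\bar a_s\Gamma_s^*\nabla^2f(Y_s)\big).$$

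Write $\Gamma'_{s,\beta}=\partial_\beta\Gamma_{s,\beta}$. Since $\Gamma_{s,0}=0$,
$$f(y+\Gamma_sh)-f(y)-\nabla f(y)\cdot\Gamma_sh=\int_0^B\big(\nabla f(y+\Gamma_{s,\beta}h)-\nabla f(y)\big)\cdot\Gamma'_{s,\beta}h\,d\beta,$$
$$\tfrac12\nabla^2f(y)[\Gamma_sh,\Gamma_sh]=\int_0^B\nabla^2f(y)[\Gamma_{s,\beta}h,\Gamma'_{s,\beta}h]\,d\beta .$$
Use the second identity on each term of a decomposition $\bar a_s=\sum_i h_i\otimes h_i$. Then condition on $(X,\nu)$ and apply (F2) with (3). We obtain
$$\frac d{ds}\mathbb Ef(Y_s)=\mathbb E[\nabla f(Y_s)\cdot\mathcal V_s], \tag{5}$$
where
$$\mathcal V_s=\int_0^B\Gamma'_{s,\beta}\Big[\int hR_{s,\beta}(h)\,\nu_s(dh)+(a_s-\bar a_s)\xi_{s,\beta}\Big]d\beta .$$
Fubini's theorem applies by (3), (4) and $\int|h|^2d\nu_s\le1$.

### Step 4: the velocity is localised in time

Cauchy–Schwarz and $a_s\le\Sigma$ give, for all $x\in\mathcal E$,
$$\Big|\int(x,h)R_{s,\beta}(h)\,\nu_s(dh)\Big|\le|\Sigma^{1/2}x|\,|R_{s,\beta}|_{L^2(\nu_s)}.$$
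Equivalently,
$$\Big|\Sigma^{-1/2}\int hR_{s,\beta}\,d\nu_s\Big|\le|R_{s,\beta}|_{L^2(\nu_s)}. \tag{6}$$

We have $(\Gamma'_{s,\beta}h)(t)=\tau\Sigma e^{-\beta\tau\Sigma}h$ with $\tau=(t-s)_+$. Put $k(\tau)=1_{\tau>0}/(\tau+1/B)$. For $\lambda,\tau\in[0,1]$, $0\le\beta\le B$ and $\gamma\in\{\frac12,1\}$,
$$\tau\lambda^{1+\gamma}e^{-\beta\tau\lambda}\le C(1+\beta)^{-1-\gamma}k(\tau)^\gamma. \tag{7}$$
To check this, put $x=(1+\beta)\tau\lambda$. Then $e^{-\beta\tau\lambda}\le e^{1-x}$ and $(1+\beta)\lambda(\tau+1/B)\le x+2$. So (7) holds with $C=\sup_{x\ge0}x(x+2)e^{1-x}$.

Combining (6) and (7),
$$|\Sigma^{1/2}\mathcal V_s(t)|\le Ck(t-s)F_s+Ck(t-s)^{1/2}H_s, \tag{8}$$
where
$$F_s=\int_0^B\frac{|R_{s,\beta}|_{L^2(\nu_s)}}{(1+\beta)^2}\,d\beta,\qquad H_s=\int_0^B\frac{|(a_s-\bar a_s)\xi_{s,\beta}|}{(1+\beta)^{3/2}}\,d\beta .$$

Condition on $\nu$. Minkowski's inequality, (4) and $\int|h|^4d\nu_s\le b^2$ show that the first numerator has $L^q$ norm at most $Cq\kappa\beta b$. By (3), the second has conditional $L^p$ norm at most $C_p\sqrt{\kappa\beta}\,|a_s-\bar a_s|_{HS}$. Hence
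$$\|F_s\|_q\le C\kappa bL^2,\qquad \|H_s\|_p\le C_p\sqrt\kappa\,L\,\big\|\,|a_s-\bar a_s|_{HS}\big\|_p. \tag{9}$$

### Step 5: the coupling

Under $ds\otimes\mathbb P$, let $v_s(y)$, $\hat F_s(y)$ and $\hat H_s(y)$ be Borel versions of the conditional expectations of $\mathcal V_s$, $F_s$ and $H_s$ given $(s,Y_s)=(s,y)$. By Jensen's inequality they satisfy (8), and (9) when evaluated at $Y_s$, almost everywhere.

The laws of $Y_s$ are weakly continuous in $s$. By (5) they solve the continuity equation with velocity $v$, which is square-integrable by (8) and (9). Let $y$ be the curve given by (F3). For every $t\in\mathbb T$,
$$|\Sigma^{1/2}(y_1-y_0)(t)|\le C\int_0^1\big[k(t-s)\hat F_s(y_s)+k(t-s)^{1/2}\hat H_s(y_s)\big]ds .$$
On $(0,1)$ we have $|k|_{L^1}\le CL$ and $|k|_{L^{q/(q-1)}}\le|k|_{L^1}^{1-1/q}B^{1/q}\le CL$. Hölder's inequality gives
$$\mathsf n(y_1-y_0)\le CL\Big(\int_0^1\hat F_s(y_s)^q\,ds\Big)^{1/q}+CL^{1/2}\Big(\int_0^1\hat H_s(y_s)^2\,ds\Big)^{1/2}.$$
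Since $y_s$ has the law of $Y_s$ and $2\le p\le q$, (9) yields
$$\|\mathsf n(y_1-y_0)\|_p\le C\kappa bL^3+C_p\sqrt\kappa\,L^{3/2}\Delta_p .$$
Gluing this coupling to the two couplings in (2) proves the theorem. ∎

### Proof of Corollary 2

By Doob's inequality, $(1-P)X$ and $(1-P)Z$ contribute at most $C\tau^{1/2}$.

Let $X'$ be the compensated sum of those jumps $Ph$ that satisfy $|Ph|\le b$ and occur at times when $|Pa_tP|_{op}\le2$. At all other times, $\operatorname{tr}Pa_tP\le2K|P(a_t-\bar a_t)P|_{HS}$. So the covariance rate $a'\le PaP$ of $X'$ satisfies
$$\mathbb E\int_0^1\operatorname{tr}(Pa_tP-a'_t)\,dt\le2K\eta.$$
In particular $\|\sup|PX-X'|\|_2\le C\sqrt{K\eta}$.

Apply Theorem 1(b) to $X'/\sqrt{2K}$ and $PZ/\sqrt{2K}$, with $\Sigma=P/K$. Their covariance difference has Hilbert–Schmidt norm at most $2$, and the mean time integral of this norm is at most $2\eta$. Hence $b+\Delta_2\le3\sqrt\eta$, and
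$$\|\sup|X'-PZ|\|_2\le CK\eta^{1/6}\log(e/\eta)\le CK\eta^{1/7}.\qquad∎$$

## 3. Proof of Theorem 3

### Preliminaries

Let $\Lambda\ge1$ be the self-adjoint operator on $L^2(D)$ such that $\Lambda^4$ has domain $H^4(D)$ and $|\Lambda^4f|_0=|f|_4$. By interpolation [LM], we may take $|f|_r=|\Lambda^rf|_0$ for $|r|\le4$.

For $d\le3$ we have $H^1\subset L^4$, $L^1\subset H^{-7/4}$ and $H^\sigma\subset C^{1/2}$. Moreover $H^2$ is an algebra, and multiplication by an element of $H^\sigma$ or of $W^{1,4}$ is bounded on $H^1$. Analyticity and $H^2$ regularity for $A$ and $A^*$ give
$$|e^{tA}f|_{r'}\le Ct^{-(r+r')/2}|f|_{-r},\qquad r,r'\in[0,2],\quad 0<t\le1. \tag{10}$$

Theorem 1 will be applied as follows. Let $\mathcal H$ be the space of $\mathbb R^m$-valued $L^2$ functions whose components sum to zero. When the target is $Z^N$, restrict $\mathcal H$ to step functions. Given a positive injective trace-class operator $S$ on $\mathcal H$, let $\mathcal E$ be the completion of $\mathcal H$ for the inner product $(f,f')_{\mathcal E}=\langle f,Sf'\rangle_{L^2}$. Then $S$ acts on $\mathcal E$ with the same eigenvalues, and
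$$|S^{1/2}f|_{\mathcal E}=|Sf|_0. \tag{11}$$

A covariance form $\mathfrak c$ corresponds to the operator $a$ with $(f,af)_{\mathcal E}=\mathfrak c(Sf)$. All our forms satisfy $\mathfrak c(\phi)\le C_0|\phi|_0^2$. The form of the target also satisfies $\mathfrak c(\phi)\ge c|\phi|_0^2$ on $\mathcal H$. This is because $\sum_j(x_j-x_i)^2\ge|x|^2$ for each $i$ whenever $\sum_jx_j=0$.

So the covariance hypotheses of Theorem 1(a) hold with $\Sigma=C_0S$ and $\kappa\le C$, provided $C_0\operatorname{tr}S\le1$.

The jumps of $\sqrt NM$ are
$$h_{kij}=\sqrt N\,l_k^{-1}1_{D_k}(e_j-e_i),$$
and their total rate is at most $CN$. Let $a$ and $\bar a^N$ be the covariance rates of $\sqrt NM$ and $Z^N$ in $\mathcal E$. Put $v=U-\bar u$ and $y=z-\bar\rho$.

**Lemma 5.** We have $\|\sup_t|v_t|_0\|_p\le CN^{-1/2}$. If $|h_{kij}|_{\mathcal E}\le N^{-1/2}$ for all $k,i,j$, then also
$$\sup_t\big\|\,|a_t-\bar a^N_t|_{HS}\big\|_p\le CN^{-1/2}.$$

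*Proof.* Let $\mathcal R(t,s)$ be the propagator of $\bar Q$. It is deterministic, bounded and constant on each compartment. Write $y=\eta+\eta'$ with $\eta_t=\int_0^t\mathcal R(t,s)\,dM_s$. Then $\dot\eta'=\bar Q\eta'+(Q(\Pi U)-\bar Q)z$ and $\eta'_0=0$. Thus
$$|\eta'_t|_0\le C\int_0^t|v_s|_0\,ds,\qquad \dot v=Av-(g\cdot z)v+\bar J\cdot\eta'+\bar J\cdot\eta. \tag{12}$$

Let $T$ be a deterministic linear map into a Hilbert space, with $|T(l_k^{-1}1_{D_k}x)|\le j|x|$ for all $k$ and all $x\in\mathbb R^m$. Then (F1) gives
$$\|T\eta_t\|_p\le Cj\sqrt N. \tag{13}$$

Take $Tf=\bar J_t\cdot f\in H^{-7/4}$, for which $j=C/N$. This gives $\|\,|\bar J_t\cdot\eta_t|_{-7/4}\|_p\le CN^{-1/2}$. By (10) and (12),
$$|v_t|_0\le C\int_0^t(t-s)^{-7/8}|\bar J_s\cdot\eta_s|_{-7/4}\,ds+C\int_0^t|v_s|_0\,ds .$$
Hölder's inequality with an exponent greater than $8$, followed by Gronwall's lemma, proves the first claim.

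For the second claim, write
$$a-\bar a^N=\sum_{k,\,i\ne j}l_k\Big[(\eta_i+\eta_i')\,q_{ij}(\Pi\bar u)+z_i\big(q_{ij}(\Pi U)-q_{ij}(\Pi\bar u)\big)\Big]\Big|_{D_k}\,h_{kij}\otimes h_{kij}.$$
The part containing $\eta$ is covered by (13), with $j=C/N$. Since $l_k\le CN|D_k|$, the rest has Hilbert–Schmidt norm at most $C(|\eta'|_0+|v|_0)$. ∎

### The deterministic error

We claim that
$$\sup_t\big(|\bar u_t-u_t|_0+|\bar\rho_t-\rho_t|_{-1}\big)\le C\epsilon. \tag{14}$$
Poincaré's inequality on convex sets gives $|u-\Pi u|_{L^2(D')}\le C\delta$. Write $\bar\rho-\rho=f+f'$, where
$$\dot f=Q(u)f,\quad f_0=z_0-\rho_0;\qquad \dot f'=Q(u)f'+(Q(\Pi\bar u)-Q(u))\bar\rho,\quad f'_0=0 .$$
The entries of $Q(u)$ and $J(u)$ are bounded in $H^\sigma$, so they act boundedly on $H^{-1}$. Hence
$$|f_t|_{-1}\le C\epsilon,\qquad |f'_t|_0\le C\delta+C\int_0^t|\bar u-u|_0\,ds.$$
Finally,
$$\partial_t(\bar u-u)=(A-g\cdot\bar\rho)(\bar u-u)+J(u)\cdot(f+f').$$
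Now (10) and Gronwall's lemma give (14).

### Conclusion

Take $S=c\Lambda^{-2\sigma}$, which is of trace class because $\sigma>d/2$. For small fixed $c$, we have $C_0\operatorname{tr}S\le1$ and $|h_{kij}|_{\mathcal E}\le N^{-1/2}$.

Let $\iota_x\in H^{-\sigma}$ be the Dirac mass at $x$. For $x\in D_k$, let $\pi_x=1_{D_k}/|D_k|$. Viewed as tensors, the two Gaussian covariance rates are
$$\bar a^N=\int_{D'}w\,\pi_x^{\otimes2}\otimes G(\Pi\bar u,\bar\rho)\,dx,\qquad \bar a=\int_D\iota_x^{\otimes2}\otimes G(u,\rho)\,dx .$$
We compare them in three steps.

1. We have $\int_{D_k}(\iota_x^{\otimes2}-\pi_x^{\otimes2})\,dx=\int_{D_k}(\iota_x-\pi_x)^{\otimes2}dx$, and $|\iota_x-\pi_x|_{-\sigma}^2\le C\delta$. So replacing $\pi_x$ by $\iota_x$ costs $C\delta$.

2. Replacing $w$ by $1$ costs $C|w-1|_{L^1(D')}$.

3. Restriction to the diagonal maps $H^\sigma\otimes H^\sigma$ boundedly into $H^1$. Indeed, each first derivative is square-integrable in one variable with values in $H^\sigma\subset C(\bar D)$ in the other. By duality, $|\int\iota_x^{\otimes2}\psi(x)\,dx|_{HS}\le C|\psi|_{-1}$. Apply this to the entries of
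$$\big[G(\Pi\bar u,\bar\rho)-G(u,\bar\rho)\big]+G(u,\bar\rho-\rho),$$
whose $H^{-1}$ norms are at most $C\epsilon$ by (14) and Poincaré's inequality.

Together with Lemma 5, this gives $\Delta_p\le C\epsilon$. Theorem 1(a) with $b=\epsilon$, and (11), give the stated bound.

By (F1), $\sup_t|\sqrt NM_t|_{-r'}$ and $\sup_t|Z_t|_{-r'}$ are bounded in $L^p$ for each $r'>d/2$. Interpolation gives the last assertion. ∎

## 4. Proof of Theorem 4

Put $L=\log N$. Regularity gives $|D_k|\asymp\delta^d$ and $|D'|\ge c$. Also $\log(e/\delta)\le CL$.

**Lemma 6.** For step functions $f$ and $0\le r\le r'\le4$,
$$|f|_{-r}\le C\delta^{r-r'}|f|_{-r'}, \tag{15}$$
$$|f|_{-d}\le C|\Pi\Lambda^{-d}f|_0. \tag{16}$$
For $\alpha\in\{2,4\}$,
$$|\phi-\Pi\phi|_{L^\alpha(D')}\le C\delta|\phi|_{W^{1,\alpha}}. \tag{17}$$
Finally,
$$|\pi_x|_{-d/2}^2\le CL,\qquad |\pi_x|_{-1}^2\le CLN\omega_2. \tag{18}$$

*Proof.* Let $\phi=\sum_kf|_{D_k}\chi_k$, where $\chi_k\ge0$ is a fixed bump rescaled to the ball inscribed in $D_k$. Then $\langle f,\phi\rangle\ge c|f|_0^2$ and $|\phi|_{r'}\le C\delta^{-r'}|f|_0$. This proves (15) for $r=0$, and interpolation gives the other cases.

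Balls $B_k\supset D_k$ of radius $C\delta$ cover $D$ with bounded overlap. Extend a given $\phi$ to $\mathbb R^d$ and apply Poincaré's inequality on $B_k$, with the mean taken over $D_k$. This gives (17), and also
$$|\phi|_0\le C|\Pi\phi|_0+C\delta|\phi|_1.$$
By interpolation and Young's inequality, the last term may be replaced by $C\delta^d|\phi|_d$. Taking $\phi=\Lambda^{-d}f$ gives
$$|f|_{-d}\le C|\Pi\Lambda^{-d}f|_0+C\delta^d|f|_0.$$
By (15), $\delta^d|f|_0^2\le C|f|_{-d/2}^2=C\langle f,\Pi\Lambda^{-d}f\rangle$. Cauchy–Schwarz now proves (16).

For (18), extend $\pi_x$ by zero. Its Fourier transform is bounded, and its squared $L^2$ norm is at most $C\delta^{-d}$. Splitting frequencies at $1/\delta$ gives
$$|\pi_x|_{-r}^2\le C\int_{|\xi|\le1/\delta}(1+|\xi|^2)^{-r}d\xi+C\delta^{2r-d}.$$
Take $r=d/2$ and $r=1$. ∎

### Proof of (a)

On step functions take $S=cL^{-1}\Pi\Lambda^{-d}\Pi$. Compute its trace using the normalised indicators $|D_k|^{-1/2}1_{D_k}$. By (18), a small fixed $c$ ensures both $C_0\operatorname{tr}S\le1$ and $|h_{kij}|_{\mathcal E}\le N^{-1/2}$.

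Lemma 5 gives $\Delta_p\le CN^{-1/2}$. Theorem 1(a), (11) and (16) then give
$$\Big\|\sup_t|\sqrt NM_t-Z^N_t|_{-d}\Big\|_p\le CN^{-1/2}L^4.$$
This proves (a) for $r\ge d$. For $r<d$, apply (15).

### Proof of (b)

First we show that $\sup_t|\bar u_t|_2\le C$. We have $|\bar u_h-U_0|_0\le Ch$, and $\bar\rho$ is Lipschitz in time with values in $L^\infty$. Gronwall's lemma gives $|\bar u_{t+h}-\bar u_t|_0\le Ch$. Hence $A\bar u$ is bounded in $L^2$, and elliptic regularity applies.

**Lemma 7.** Let $f$ be a step function, $r\in\{1,2\}$, $F\in C^r(I)$ and $\psi\in H^1$. Then
$$|F(\bar u)f|_{-r}+|F(\Pi\bar u)f|_{-r}\le C|f|_{-r}, \tag{19}$$
$$|f\psi|_{-2}+|f\,\Pi\psi|_{-2}+\delta^2|f\psi|_0\le C|f|_{-1}|\psi|_1. \tag{20}$$
For every bounded $L^2$-valued path $\chi$,
$$\Big|\int_0^te^{(t-s)A}\chi_s\,ds\Big|_{2-r}\le CL\sup_s\big(|\chi_s|_{-r}+\delta^r|\chi_s|_0\big). \tag{21}$$

*Proof.* The function $F(\bar u)$ is bounded in $W^{1,4}$ if $r=1$, and in $H^2$ if $r=2$. So it multiplies $H^r$ and $H^{-r}$ boundedly. By (15), the rest of (19) follows from
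$$\big|\Pi[(F(\bar u)-F(\Pi\bar u))\phi]\big|_0\le C\delta^r|\phi|_r .$$
For $r=1$ this follows from (17) and Hölder's inequality. For $r=2$, Taylor's formula writes the projected function as
$$F'(\Pi\bar u)\,\Pi\big[(\bar u-\Pi\bar u)(\phi-\Pi\phi)\big]+\Pi\big[O(|\bar u-\Pi\bar u|^2)\,\phi\big].$$
Both terms are bounded by (17) with $\alpha=4$, together with $H^2\subset L^\infty$.

For (20), the inequality $|\psi\phi|_1\le C|\psi|_1|\phi|_2$ bounds the first term. Next, (17) and (15) give
$$|f(\psi-\Pi\psi)|_{L^1}\le C\delta|f|_0|\psi|_1\le C|f|_{-1}|\psi|_1,$$
which bounds the second. For the third, use Hölder's inequality and $|f|_{L^4}\le C\delta^{-d/4}|f|_0\le C\delta^{-2}|f|_{-1}$.

For (21), use (10) in the form
$$|e^{\tau A}\chi|_{2-r}\le C\min\big(\tau^{-1}|\chi|_{-r},\ \tau^{r/2-1}|\chi|_0\big),$$
and split the integral at $\tau=\delta^2$. ∎

*The nonlinear terms.* Put $\Theta=\sup_t(|M_t|_{-1}+|v_t|_0)$. By (F1), (18) and Lemma 5,
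$$\|\Theta^2\|_p\le C\omega_2L .$$
Since $\eta_t=M_t+\int_0^t\bar Q\eta\,ds$, (19) and Gronwall's lemma give $\sup|\eta|_{-1}\le C\Theta$. Then (12), (10), (19), (15) and (21) with $r=1$ give
$$\sup_t|y_t|_{-1}\le C\Theta,\qquad \sup_t|v_t|_1\le CL\Theta .$$

Define $\chi=-(g\cdot y)v$ and
$$\chi'=Q(\Pi U)z-\bar Q\bar\rho-\bar Qy-\bar Q'\bar\rho\,\Pi v=\bar Q'y\,\Pi v+O(|\Pi v|^2).$$
By (19) with $r=1$, (20) and $L^1\subset H^{-2}$,
$$\sup_t\big(|\chi_t|_{-2}+\delta^2|\chi_t|_0+|\chi'_t|_{-2}\big)\le CL\Theta^2. \tag{22}$$

*Stability.* The errors $\tilde v=v-N^{-1/2}V$ and $\tilde y=y-N^{-1/2}W$ satisfy, path by path,
$$\dot{\tilde v}=A\tilde v-(g\cdot\bar\rho)\tilde v+\bar J\cdot\tilde y+\chi,\qquad 
\tilde y_t=\int_0^t(\bar Q\tilde y+\bar Q'\bar\rho\,\Pi\tilde v)\,ds+\tilde M_t .$$
Here $\tilde M_t=M_t-N^{-1/2}Z^N_t+\int_0^t\chi'\,ds$ is a step function.

Write $\tilde y=f+f'$, where $f_t=\int_0^t\bar Qf\,ds+\tilde M_t$. By (19) and Gronwall's lemma,
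$$\sup_t|f_t|_{-2}\le C\sup_t|\tilde M_t|_{-2},\qquad |f'_t|_0\le C\int_0^t|\tilde v_s|_0\,ds .$$
Apply (21) with $r=2$ to $\bar J\cdot f+\chi$, using (15), (19) and (22). A final application of Gronwall's lemma gives
$$\sup_t\big(|\tilde v_t|_0+|\tilde y_t|_{-2}\big)\le CL\Big(\sup_t|M_t-N^{-1/2}Z^N_t|_{-2}+L\Theta^2\Big).$$
By (a), the right side has $L^p$ norm at most $C\omega_2L^5$.

### Proof of (c)

With probability at least $c$, some channel jumps. Testing against a constant function shows that the corresponding jump of $M$, and of $y$, has $H^{-r}$ norm at least $c/N$. The Gaussian processes are continuous, so both errors are at least $c/N$. This settles (a) for $r\ge d$ and (b) for $d\le2$.

For the other cases put $\ell=N\delta^d$, so that $\ell\asymp l_k\ge1$. Let $t=\theta/\ell$, with $\theta$ a small constant. The constants $c$ and $C$ below do not depend on $\theta$.

Fix $k$. On $D_k$, the first component of $N^{-1/2}Z^N_t$ is a centred Gaussian variable with variance
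$$l_k^{-1}\int_0^tG_{11}(\Pi\bar u,\bar\rho)\,ds\ge c\theta/\ell^2.$$
With probability at least $1-C\theta$, no channel in $D_k$ has jumped by time $t$. On that event $|M_t|\le C\theta/\ell$ on $D_k$.

So for small $\theta$, under any coupling, the two processes differ on $D_k$ by at least $c\sqrt\theta/\ell$ with probability at least $1/2$. Summing over $k$ gives
$$\big\|\,|M_t-N^{-1/2}Z^N_t|_0\big\|_2\ge c\sqrt\theta/\ell. \tag{23}$$

Next, $|y_t-M_t|_0\le Ct$. Gronwall's lemma in $L^2$ gives $|W_t-Z^N_t|_0\le Ct\sup_s|Z^N_s|_0$, and
$$N^{-1/2}\big\|\sup_s|Z^N_s|_0\big\|_2\le C\ell^{-1/2}\le C.$$
Both corrections are $O(\theta/\ell)$. Hence, for small $\theta$, (23) also holds for $y_t-N^{-1/2}W_t$.

Fix such a $\theta$. By (15), these $L^2$ bounds give lower bounds of order $\delta^r/\ell=N^{-1}\delta^{r-d}$ in $H^{-r}$. This equals $\omega_r$ when $r\le d$. ∎
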